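\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[final]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}

\def\P{\mathbf P}
\newcommand\setsep{;\ }
\newcommand\rest[1]{|_{#1}}
\def\d{\operatorname{d}}
\def\diam{\operatorname{diam}}
\def\conv{\operatorname{conv}}
\def\Ver{\operatorname{Ver}}
\def\WO{\mathrm{WO}}
\def\ov{\overline}
\def\en{\mathbb N}
\def\er{\mathbb R}
\def\qe{\mathbb Q}
\def\I{\mathcal I}
\def\PP{\mathcal P}

\begin{document}

\title{Separable Determination of Cone Small Sets \\ in Arbitrary Banach Spaces}
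\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that cone smallness of Suslin sets is separably determined in every Banach space. This removes the Asplund assumption from a theorem of C\'uth, Rmoutil and Zelen\'y. The Suslin assumption cannot be removed in any nonseparable Banach space: each such space contains a set which is not cone small, although its trace on every separable subspace is covered by countably many hyperplanes of that subspace. We also answer a question of the same authors by showing that $\sigma$-directional porosity is not separably determined, even for closed subsets of a Hilbert space. An application to Fr\'echet differentiability of convex functions on non-Asplund spaces is given.
\end{abstract}

\maketitle

\section{Introduction}

This paper continues the study of separable determination of small sets carried out in \cite{Cuth}, \cite{CR} and \cite{CRZ}. The problem is to decide whether a subset of a nonseparable Banach space is small by looking at its traces on separable subspaces. For Suslin sets and $\sigma$-upper or $\sigma$-lower porosity, this was shown to be possible by C\'uth and Rmoutil \cite{CR}. C\'uth, Rmoutil and Zelen\'y \cite[Theorem 5.10]{CRZ} proved the same for cone smallness of Suslin sets in \emph{Asplund} spaces. C\'uth \cite[Corollary 5]{Cuth-rich} later obtained that theorem in the language of rich families, under the same two assumptions. Our aim is to find out whether these assumptions are needed.

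We use countable elementary submodels, which are recalled in Section~\ref{S:submodels}. Section~\ref{S:porosity-like} contains a reduction principle for families of porosity-like relations, Proposition~\ref{P:reduction}. For a single relation it is due to \cite{CRZ}. The extension to families is needed for directional porosity, and its proof does not require Foran schemes.

The main result, Theorem~\ref{T:cone}, is proved in Section~\ref{S:cone}. It says that cone smallness of Suslin sets is separably determined in \emph{every} Banach space. In \cite{CRZ} the Asplund property serves to approximate functionals on a separable subspace by functionals from the submodel. We avoid this approximation. Instead, we express the existence of a cone missing a set by a condition on convex hulls, and recover the functional from the Hahn--Banach theorem.

In Section~\ref{S:non-Suslin} we show that the theorem fails for arbitrary sets in every nonseparable Banach space (Theorem~\ref{T:non-Suslin}). This is proved in ZFC. Consistently, the counterexample is the complement of a Suslin set. In Section~\ref{S:directional} we answer negatively the question from \cite[Section 4]{CRZ} whether $\sigma$-directional porosity is separably determined (Theorem~\ref{T:dir-example}). We also characterize the Suslin sets whose traces are $\sigma$-directionally porous (Theorem~\ref{T:dir-positive}). Section~\ref{S:applications} contains an application.

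We now fix the notation. We write $\omega=\{0,1,\dots\}$, $\en=\omega\setminus\{0\}$, and $\qe_+$ for the positive rationals. In a metric space, $U(x,r)$ is the open ball and $\d(x,A)$ is the distance from $x$ to $A$, with $\d(x,\emptyset)=\infty$. Banach spaces are real and, to avoid trivialities, nonzero. The closed unit ball and the unit sphere of $X$ are $B_X$ and $S_X$. A subset of a metric space is \emph{Suslin} if it has the form $\bigcup_{\nu\in\omega^\omega}\bigcap_{m\in\omega}F(\nu|m)$, where the sets $F(s)$, $s\in\omega^{<\omega}$, are closed. Borel sets are Suslin, and the class of Suslin sets is stable under countable unions, countable intersections and the Suslin operation.

A relation $\P$ between points and subsets of a metric space $X$ is \emph{porosity-like} if
\begin{itemize}
\item[(P1)] $\P(x,B)$ implies $\P(x,A)$ for every $A\subset B$,
\item[(P2)] $\P(x,A)$ holds whenever $\P(x,A\cap U(x,r))$ holds for some $r>0$,
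\item[(P3)] $\P(x,A)$ implies $\P(x,\ov A)$.
\end{itemize}
We call $A$ \emph{$\P$-porous} if $\P(x,A)$ for all $x\in A$. Countable unions of such sets are \emph{$\sigma$-$\P$-porous}. We put $N_\P(A)=\{x\in A\setsep \neg\P(x,A)\}$. By (P1), the set $A\setminus N_\P(A)$ is $\P$-porous.

\section{Elementary submodels}\label{S:submodels}

We use the method in the form given in \cite{Cuth} and \cite{CRZ}. A formula is \emph{absolute} for a set $M$ if, for all parameters from $M$, it is equivalent to its relativization to $M$. Given finitely many formulas and a countable set $Y$, there is a countable set $M\supset Y$ for which these formulas are absolute \cite[Chapter IV, Theorem 7.8]{Kunen}.

\begin{convention}
A statement holds \emph{for any suitable elementary submodel $M$} if there are a finite list of formulas and a countable set $Y$ such that it holds for each countable $M\supset Y$ for which the listed formulas are absolute. We always put into $Y$ the sets $\omega$, $\omega^{<\omega}$, $\omega_1$, $\qe$, $\er$ and their usual operations. When we say that $M$ contains a metric or normed space $X$, we mean that $X$ belongs to $M$ together with its structure. We then write $X_M=\ov{X\cap M}$.
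\end{convention}

The following properties of suitable submodels are proved in \cite[Sections 2 and 3]{Cuth}.
\begin{itemize}
\item[(M1)] If $a_1,\dots,a_n\in M$ and $\phi(u,a_1,\dots,a_n)$ holds for some $u$, then it holds for some $u\in M$. In particular, an object defined from elements of $M$ belongs to $M$.
\item[(M2)] Every countable element of $M$ is a subset of $M$. A function from $M$ maps the elements of $M$ in its domain into $M$.
\item[(M3)] If $M$ contains a normed space $X$, then $X_M$ is a closed separable linear subspace of $X$.
\end{itemize}
In (M1) the formulas $\phi$ and $\exists u\,\phi$ have to be on the list. We apply (M1) to finitely many formulas only, and we assume that all of them have been listed.

An \emph{$M$-ball} is a ball $U(x,r)$ with $x\in X\cap M$ and $r\in\qe_+$. There are countably many $M$-balls, they belong to $M$, and they contain a neighbourhood base in $X$ at each point of $X_M$.

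\begin{lemma}\label{L:distance}
For any suitable elementary submodel $M$ the following holds. Let $M$ contain a metric space $X$ and a set $B\subset X$. Then
\[
\d(x,B)=\d(x,B\cap M)=\d(x,B\cap X_M)\qquad\text{for all }x\in X_M.
\]
In particular, $\ov B\cap X_M=\ov{B\cap M}$. If $X$ is a normed space and $x^*\in X^*\cap M$, then $\|x^*\rest{X_M}\|=\|x^*\|$.
\end{lemma}

\begin{proof}
Let $x\in X\cap M$ and let $q>\d(x,B)$ be rational. By (M1), the set $B\cap U(x,q)$ meets $M$. This gives the equalities on $X\cap M$, and they extend to $X_M$ by continuity. Similarly, for rational $q<\|x^*\|$ there is $u\in B_X\cap M$ with $x^*(u)>q$.
\end{proof}

\section{Porosity-like relations}\label{S:porosity-like}

\begin{setting}
In this section $X$ is a complete metric space and $\PP=(\P_j)_{j\in J}$ is a nonempty family of porosity-like relations on $X$. The set $J$ may be uncountable.
\end{setting}

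\begin{definition}
A set $E\subset X$ is \emph{locally $\PP$-porous} if each point of $E$ has an open neighbourhood $U$ such that $E\cap U$ is $\P_j$-porous for some $j\in J$. We denote by $\I=\I(\PP)$ the $\sigma$-ideal of countable unions of locally $\PP$-porous sets. For $S\subset X$ we put
\[
\ker S=S\setminus\bigcup\{U\setsep U\text{ is open and }U\cap S\in\I\}.
\]
\end{definition}

If $\PP$ consists of one relation $\P$, then by (P2) the members of $\I$ are exactly the $\sigma$-$\P$-porous sets.

\begin{lemma}\label{L:kernel}
Let $S\subset X$. Then $S\setminus\ker S\in\I$. If an open set $U$ meets $\ker S$, then $U\cap\ker S\notin\I$. If $S$ is Suslin, then so is $\ker S$.
\end{lemma}

\begin{proof}
The set $E=S\setminus\ker S$ is covered by its relatively open subsets which belong to $\I$. By Stone's theorem this cover has a refinement $\bigcup_{k\in\omega}\mathcal W_k$, where each $\mathcal W_k$ is a disjoint family of relatively open subsets of $E$. Write each member $W$ of the refinement as $\bigcup_{n\in\omega}W(n)$ with $W(n)$ locally $\PP$-porous. For $W\in\mathcal W_k$, the set $W(n)$ is relatively open in $E_{k,n}=\bigcup_{W'\in\mathcal W_k}W'(n)$. Hence $E_{k,n}$ is locally $\PP$-porous, and $E=\bigcup_{k,n}E_{k,n}\in\I$.

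If $U\cap\ker S\in\I$, it follows that $U\cap S\in\I$, and so $U$ misses $\ker S$. The last assertion holds because $\ker S$ is relatively closed in $S$.
\end{proof}

The next proposition extends \cite[Proposition 4.6]{CRZ}. The two cases in its proof come from the Foran lemma (see \cite{Zajicek-87}). The construction of a decreasing sequence of large sets inside a countable model follows the idea of Zapletal's proof that forcing with porosity ideals is proper \cite{Zapletal}.

\begin{proposition}\label{P:reduction}
For any suitable elementary submodel $M$ the following holds. Let $M$ contain $X$, $\PP$ and a Suslin set $A\subset X$. Assume that $N_{\P_j}(S)$ is Suslin for every $j\in J$ and every Suslin set $S\subset X$. For $j\in J\cap M$ let $\P_j'$ be a porosity-like relation on $X_M$ such that
\begin{equation}\label{E:pointwise}
\P_j(x,B)\iff\P_j'(x,B\cap X_M)\qquad\text{whenever }x\in X_M,\ B\subset X,\ B\in M.
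\end{equation}
Then $A\in\I$ if and only if $A\cap X_M$ is a countable union of sets each of which is $\P_j'$-porous for some $j\in J\cap M$.
\end{proposition}

\begin{proof}
Let $A\in\I$. By (M1) and (M2), $A=\bigcup_nA_n$ with locally $\PP$-porous sets $A_n\in M$. Each point of $A_n\cap X_M$ lies in an $M$-ball $U$ such that $A_n\cap U$ is $\P_j$-porous for some $j$. By (M1) we can take $j\in M$. Then $A_n\cap U\cap X_M$ is $\P_j'$-porous by \eqref{E:pointwise}. There are only countably many pairs $(n,U)$, so the first implication is proved.

Now let $A\notin\I$. For $n\in\omega$ let $j_n\in J\cap M$ and let $E_n\subset X_M$ be $\P'_{j_n}$-porous. We will find a point of $A\cap X_M$ which lies in no $E_n$. Call a subset of $X$ \emph{admissible} if it is Suslin, belongs to $M$, and does not belong to $\I$.

\smallskip
\emph{Claim. For every admissible $S$ and every $n\in\omega$ there is an admissible $T\subset S$ with $\diam T\le2^{-n}$ and $T\cap E_n=\emptyset$.}

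\smallskip
By Lemma~\ref{L:kernel}, the set $\ker S$ is admissible. In particular it is nonempty, so it meets $M$. Intersecting $S$ with a small $M$-ball centered in $\ker S$, we may assume that $\diam S\le 2^{-n}$. Put $K=\ker S$ and $j=j_n$.

Suppose first that some point of $K\cap M$ is not in $\ov{E_n}$. Take an $M$-ball $U$ around this point which misses $E_n$. By Lemma~\ref{L:kernel}, the set $T=K\cap U$ is as required.

Otherwise $K\cap X_M\subset\ov{K\cap M}\subset\ov{E_n}$ by Lemma~\ref{L:distance}. The set $T=N_{\P_j}(K)$ is Suslin and belongs to $M$. It is not in $\I$, since $K\notin\I$ and $K\setminus T$ is $\P_j$-porous. If $x\in E_n$, then $\P_j'(x,K\cap X_M)$ by (P3) and (P1). Thus $\P_j(x,K)$ by \eqref{E:pointwise}, and $x\notin T$. The claim is proved.

\smallskip
We construct admissible sets $A=T_0\supset T_1\supset\cdots$. As soon as $T_k$ is chosen, we fix by (M1) a scheme $(F_k(s))_{s\in\omega^{<\omega}}\in M$ of closed sets which represents $T_k$, and we put
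\[
T_k(s)=\bigcup_{\nu\in\omega^\omega,\ \nu\text{ extends }s}\ \bigcap_{m\in\omega}F_k(\nu|m),\qquad s\in\omega^{<\omega}.
\]
These sets are Suslin and belong to $M$. We have $T_k(\emptyset)=T_k$ and $T_k(s)=\bigcup_{i\in\omega}T_k(s^\frown i)$. Along with $T_n$ we choose sequences $s_{k,n}\in\omega^{n-k}$, $k\le n$, such that
\begin{equation}\label{E:fusion}
T_n\subset T_k(s_{k,n})\qquad\text{for all }k\le n.
\end{equation}
We start with $s_{0,0}=\emptyset$. If step $n$ is done, then $T_n$ is the union of the countably many sets
\[
T_n\cap\bigcap_{k\le n}T_k({s_{k,n}}^\frown i_k),\qquad (i_0,\dots,i_n)\in\omega^{n+1}.
\]
One of them, say $S$, is not in $\I$, and so it is admissible. For the corresponding indices put $s_{k,n+1}={s_{k,n}}^\frown i_k$, $k\le n$, and put $s_{n+1,n+1}=\emptyset$. Let $T_{n+1}\subset S$ be given by the claim for $S$ and $n$. This completes the construction.

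Choose $x_n\in T_n\cap M$. The sequence $(x_n)$ is Cauchy, so it converges to some $x\in X_M$. Fix $k$ and let $\nu\in\omega^\omega$ extend all $s_{k,n}$, $n\ge k$. By \eqref{E:fusion}, $x_n\in F_k(\nu|m)$ whenever $n\ge k+m$. The sets $F_k(\nu|m)$ are closed, hence $x\in\bigcap_mF_k(\nu|m)\subset T_k$. Therefore $x\in T_0=A$, and $x\notin E_n$ for every $n$ because $x\in T_{n+1}$.
\end{proof}

\section{Cone porosity}\label{S:cone}

We recall the definition from \cite[Section 5]{CRZ} in a form convenient for our proof.

\begin{definition}
Let $X$ be a Banach space, $\alpha\in[0,1)$ and $B\subset X$. We denote by $\Ver^\alpha_X(B)$ the set of all $z\in X$ for which there is $x^*\in S_{X^*}$ with
\[
x^*(b-z)\le\alpha\|b-z\|\qquad\text{for all }b\in B.
\]
In other words, $B$ misses the cone $z+\{u\in X\setsep x^*(u)>\alpha\|u\|\}$ with vertex $z$. A set $A$ is \emph{$\alpha$-cone porous at $x$} in $X$ if $x\in\ov{\Ver_X^\alpha(A\cap U)}$ for some neighbourhood $U$ of $x$. This is a porosity-like relation, denoted by $\P^\alpha_X$. A set is \emph{cone small} if it is $\sigma$-$\alpha$-cone porous for every $\alpha\in(0,1)$.
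\end{definition}

Note that $\alpha$-cone porosity implies $\beta$-cone porosity for $\beta\in[\alpha,1)$. The first lemma is \cite[Proposition 5.8]{CRZ}; we include a short proof.

\begin{lemma}\label{L:Borel}
For every $A\subset X$, the set of points at which $A$ is $\alpha$-cone porous is Borel. Consequently, $N_{\P^\alpha_X}(A)$ is Suslin if $A$ is Suslin.
\end{lemma}

\begin{proof}
The set equals $\bigcup_{R\in\qe_+}\bigcap_{\varepsilon\in\qe_+}O(R,\varepsilon)$, where $O(R,\varepsilon)$ consists of all $x$ such that $U(x,\varepsilon)$ meets $\Ver^\alpha_X(A\cap U(x,R'))$ for some $R'>R$. Each $O(R,\varepsilon)$ is open.
\end{proof}

The next lemma replaces the use of the Asplund property in \cite{CRZ}.

\begin{lemma}\label{L:vertices}
For any suitable elementary submodel $M$ the following holds. Let $M$ contain a Banach space $X$, a bounded set $B\subset X$ and a number $\alpha\in[0,1)$. Then
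\[
\ov{\Ver^\alpha_X(B)}\cap X_M=\ov{\Ver^\alpha_{X_M}(B\cap X_M)}.
\]
\end{lemma}

\begin{proof}
We may assume that $B\neq\emptyset$. The set $\Ver^\alpha_X(B)$ belongs to $M$, so by Lemma~\ref{L:distance} the left-hand side is the closure of $\Ver^\alpha_X(B)\cap M$. For a point $z$ of the latter set we can choose the functional $x^*$ in $M$. Its restriction to $X_M$ has norm one, hence $z\in\Ver^\alpha_{X_M}(B\cap X_M)$. This proves the inclusion ``$\subset$''.

Conversely, let $z\in X_M$ and $y^*\in S_{(X_M)^*}$ satisfy $y^*(b-z)\le\alpha\|b-z\|$ for all $b\in B\cap X_M$. The set
\[
W=\{w\in X_M\setsep y^*(w-z)>\alpha\|w-z\|\}
\]
is a nonempty open cone in $X_M$ with vertex $z$. Thus $z\in\ov{W\cap M}$, and it suffices to prove that $W\cap M\subset\Ver^\alpha_X(B)$.

Fix $w\in W\cap M$ and put $\eta=y^*(w-z)-\alpha\|w-z\|>0$. For $b\in B\cap X_M$ we have
\begin{equation}\label{E:slack}
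y^*(b-w)\le\alpha\|b-z\|-\alpha\|w-z\|-\eta\le\alpha\|b-w\|-\eta.
\end{equation}
Let $L=\sup_{b\in B}\|b-w\|$. By Lemma~\ref{L:distance}, $B_X\cap M$ is dense in $B_{X_M}$. So there is $u\in B_X\cap M$ with $L(1-y^*(u))\le\eta/2$. Define
\[
\Phi(b)=b-\alpha\|b-w\|\,u,\qquad b\in B.
\]
The mapping $\Phi$ belongs to $M$, since it is defined from $X$, $B$, $\alpha$, $w$ and $u$. By \eqref{E:slack},
\begin{equation}\label{E:separated}
y^*(\Phi(b)-w)\le\alpha\|b-w\|\,(1-y^*(u))-\eta\le-\eta/2\qquad\text{for all }b\in B\cap X_M.
\end{equation}

We claim that $w\notin\ov{\conv}\,\Phi(B)$. Suppose the contrary and take a rational $q\in(0,\eta/2)$. Then there is a finite set $F\subset B$ with $\d(w,\conv\Phi(F))<q$. By (M1) we can take $F\in M$, and then $F\subset B\cap M$ by (M2). But now \eqref{E:separated} gives $\d(w,\conv\Phi(F))\ge\eta/2$, a contradiction.

By the Hahn--Banach theorem there is $x^*\in S_{X^*}$ with $x^*(\Phi(b))<x^*(w)$ for all $b\in B$. Hence
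\[
x^*(b-w)<\alpha\|b-w\|\,x^*(u)\le\alpha\|b-w\|\qquad\text{for all }b\in B,
\]
that is, $w\in\Ver^\alpha_X(B)$.
\end{proof}

\begin{proposition}\label{P:pointwise}
For any suitable elementary submodel $M$ the following holds. Let $M$ contain a Banach space $X$, a set $A\subset X$ and a number $\alpha\in[0,1)$, and let $x\in X_M$. Then $A$ is $\alpha$-cone porous at $x$ in $X$ if and only if $A\cap X_M$ is $\alpha$-cone porous at $x$ in $X_M$.
\end{proposition}

\begin{proof}
In both spaces it suffices to consider the neighbourhoods of $x$ given by $M$-balls $U$. Apply Lemma~\ref{L:vertices} to the sets $B=A\cap U\in M$.
\end{proof}

We can now prove the main result. In contrast with \cite[Theorem 5.10]{CRZ}, the space is arbitrary, and $\alpha$ need not belong to $M$.

\begin{theorem}\label{T:cone}
For any suitable elementary submodel $M$ the following holds. Let $M$ contain a Banach space $X$ and a Suslin set $A\subset X$. Then for every $\alpha\in[0,1)$ we have
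\begin{align*}
A\text{ is $\alpha$-cone porous in }X&\iff A\cap X_M\text{ is $\alpha$-cone porous in }X_M,\\
A\text{ is $\sigma$-$\alpha$-cone porous in }X&\iff A\cap X_M\text{ is $\sigma$-$\alpha$-cone porous in }X_M,\\
A\text{ is cone small in }X&\iff A\cap X_M\text{ is cone small in }X_M.
\end{align*}
\end{theorem}

\begin{proof}
Assume first that $\alpha\in M$. Then $\P^\alpha_X\in M$. If $N_{\P^\alpha_X}(A)$ is nonempty, it meets $M$. So the first equivalence follows from Proposition~\ref{P:pointwise}. The second follows from Proposition~\ref{P:reduction} for the single relation $\P^\alpha_X$. Its assumptions hold by Lemma~\ref{L:Borel} and Proposition~\ref{P:pointwise}.

Now let $\alpha\notin M$, and consider either of the first two equivalences. Each of its sides remains true when the parameter increases. Let $\alpha_0$ be the infimum of the parameters for which the left-hand side holds, with $\alpha_0=1$ if there are none. Then $\alpha_0\in M$, so $\alpha\ne\alpha_0$. Choose a rational $\beta$ strictly between $\alpha$ and $\alpha_0$. The equivalence is already proved for $\beta$. If $\alpha>\alpha_0$, both sides hold for $\beta$ and hence for $\alpha$. If $\alpha<\alpha_0$, both sides fail for $\beta$ and hence for $\alpha$.

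The third equivalence is a consequence of the second.
\end{proof}

A family of closed separable subspaces of $X$ is \emph{rich} if every separable subspace lies in one of its members, and the closure of the union of any increasing sequence of members is again a member. By \cite[Theorem 4(ii)]{Cuth-rich}, for every Banach space $X$, finite list of formulas and countable set $Y$, the family of the corresponding spaces $X_M$ contains a rich family. This gives a version of Theorem~\ref{T:cone} without submodels.

\begin{cor}\label{C:rich}
Let $X$ be a Banach space and let $A\subset X$ be Suslin. Then there is a rich family $\mathcal R$ such that the three equivalences of Theorem~\ref{T:cone} hold for all $\alpha\in[0,1)$ with any $V\in\mathcal R$ in place of $X_M$. In particular, every separable subspace of $X$ lies in a closed separable subspace $V$ such that $A$ is cone small in $X$ if and only if $A\cap V$ is cone small in $V$.
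\end{cor}

\section{Non-Suslin sets}\label{S:non-Suslin}

We show that even the last assertion of Corollary~\ref{C:rich} fails for arbitrary sets. Our example couples a real coordinate with an ordinal computed from a sequence of ordinal labels. A related device was used by Fleissner and Kunen \cite{FK} in their study of Baire spaces.

Throughout this section $X$ is a Banach space, and $e\in S_X$, $f\in S_{X^*}$ satisfy $f(e)=1$. We put $H=f^{-1}(0)$ and $\pi(x)=x-f(x)e$.

\begin{lemma}\label{L:layers}
Let $Y\subset\er$ and $a\in X$. Suppose that $Y$ accumulates at $f(a)$ from both sides. Then $f^{-1}(Y)$ is not $\alpha$-cone porous at $a$ for any $\alpha\in[0,1)$.
\end{lemma}

\begin{proof}
Fix $\beta\in(\alpha,1)$ and put $\lambda=(1-\beta)/3$. Given $R>0$, choose $s_-<0<s_+$ with $|s_\pm|<\lambda R$ and $f(a)+s_\pm\in Y$. Put $m=\min\{|s_-|,s_+\}$ and $\varepsilon=(\beta-\alpha)m/2$.

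Let $x^*\in S_{X^*}$ and $z\in U(a,\varepsilon)$. Take $u_0\in B_X$ with $x^*(u_0)>1-\lambda$. Put $u=(1-\lambda)u_0\pm\lambda e$, with the sign chosen so that $|f(u)|\ge\lambda$. Then $\|u\|\le1$ and $x^*(u)>(1-\lambda)^2-\lambda>\beta$. Let $s$ be that one of $s_\pm$ which has the sign of $f(u)$. Then $t=s/f(u)\in[m,R)$, the point $p=a+tu$ lies in $f^{-1}(Y)\cap U(a,R)$, and
\[
x^*(p-z)-\alpha\|p-z\|>\beta t-\varepsilon-\alpha(t+\varepsilon)\ge(\beta-\alpha)m-2\varepsilon=0.
\]
Thus $U(a,\varepsilon)$ misses $\Ver^\alpha_X(f^{-1}(Y)\cap U(a,R))$.
\end{proof}

\begin{theorem}\label{T:non-Suslin}
Every nonseparable Banach space $X$ contains a set $A$ with the following properties.
\begin{itemize}
\item[(i)] For every closed separable subspace $V\subset X$, the set $A\cap V$ is covered by countably many closed affine hyperplanes of $V$. In particular, it is $\sigma$-$0$-cone porous, and hence cone small, in $V$.
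\item[(ii)] The set $A$ is not $\sigma$-$\alpha$-cone porous in $X$ for any $\alpha\in[0,1)$.
\end{itemize}
If $\omega_1^L=\omega_1$, in particular under the axiom of constructibility, then $A$ can be chosen so that $X\setminus A$ is Suslin.
\end{theorem}

\begin{proof}
\emph{Construction.} The space $H$ is nonseparable. By the Riesz lemma and transfinite induction, there are $h_\gamma\in S_H$, $\gamma<\omega_1$, with mutual distances at least $1/2$. For $n\in\omega$ put $r_n=2^{-n}$, and let $D_n\subset H$ be a maximal set with mutual distances at least $4r_n$. For fixed $n$, the balls
\[
U_n(d,\gamma)=H\cap U(d+r_nh_\gamma,r_n/4),\qquad d\in D_n,\ \gamma<\omega_1,
\]
are pairwise disjoint. Let $\varphi_n\colon H\to\omega_1$ be equal to $\gamma$ on $U_n(d,\gamma)$ and to $0$ outside all these balls. For each $\gamma$, the open set $O_\gamma=\bigcup_n\bigcup_{d\in D_n}U_n(d,\gamma)$ is dense in $H$, by the maximality of the sets $D_n$.

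For $h\in H$ define a well-ordering $\prec_h$ of $\omega$ by letting $m\prec_hn$ if $(\varphi_m(h),m)$ precedes $(\varphi_n(h),n)$ lexicographically. Let $\tau(h)\in[\omega,\omega_1)$ be its order type. If $\varphi_n(h)<\beta$ for all $n$, then $\tau(h)\le\omega\cdot\beta$. Fix distinct nonzero reals $y_\xi$, $\omega\le\xi<\omega_1$, and put
\[
A=\{y_{\tau(h)}e+h\setsep h\in H\}.
\]

\smallskip
\emph{Proof of (i).} The separable set $\pi(V)$ meets only countably many of the balls $U_n(d,\gamma)$. So $\tau$ is bounded on $\pi(V)$ by a countable ordinal, and $f(A\cap V)$ is countable. If $f$ vanishes on $V$, then $A\cap V=\emptyset$. Otherwise $A\cap V$ is covered by countably many level sets of $f\rest V$. Each of them is a closed affine hyperplane of $V$, and so it is $0$-cone porous in $V$.

\smallskip
\emph{Proof of (ii).} Suppose that $A=\bigcup_{n\in\omega}A_n$ with $\alpha$-cone porous sets $A_n$. Take a suitable elementary submodel $M$ containing $X$, $H$, $e$, $f$ and the families $(A_n)$, $(\varphi_n)$, $(O_\gamma)$, $(y_\xi)$. By (M2), $\delta=M\cap\omega_1$ is a countable limit ordinal, and $\delta\notin M$. It is closed under $\xi\mapsto\omega\cdot\xi$, so $\omega\cdot\delta=\delta$. Since $\xi\mapsto y_\xi$ is one-to-one and belongs to $M$, we also have
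\begin{equation}\label{E:not-in-M}
y_\delta\notin M.
\end{equation}

By Lemma~\ref{L:distance}, each $O_\gamma\cap H_M$ with $\gamma<\delta$ is dense in $H_M$. Thus $G=H_M\cap\bigcap_{\gamma<\delta}O_\gamma$ is residual in $H_M$. Let $h\in G$. Every $\gamma<\delta$ is one of the values $\varphi_n(h)$. On the other hand, either $\varphi_n(h)=0$, or $\varphi_n$ is constant on a neighbourhood of $h$, and this neighbourhood meets $M$. In both cases $\varphi_n(h)<\delta$. Hence $\delta\le\tau(h)\le\omega\cdot\delta=\delta$. We conclude that $y_\delta e+G\subset A$.

By the Baire theorem there are $n\in\omega$ and an $M$-ball $U$ of $H$ such that the set
\[
G'=\{h\in G\cap U\setsep y_\delta e+h\in A_n\}
\]
is dense in $U\cap H_M$. Consider
\[
Y=\{y\in\er\setsep ye+U\subset\ov{A_n}\}\in M.
\]
We claim that $y_\delta\in Y$. If not, there are an interval $Q\ni y_\delta$ with rational endpoints and an open ball $W\subset U$ of $H$ such that $(Qe+W)\cap A_n=\emptyset$. As $Q$, $U$ and $A_n$ belong to $M$, we can choose $W\in M$ by (M1). Then $W$ meets $H_M$, hence it meets $G'$. This is a contradiction, and the claim follows.

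The points of $Y$ which are isolated in $Y$ from at least one side form a countable set. This set belongs to $M$, so it is a subset of $M$. By \eqref{E:not-in-M}, $Y$ accumulates at $y_\delta$ from both sides. Pick $h\in G'$ and put $a=y_\delta e+h\in A_n$. The set $\pi^{-1}(U)$ is a neighbourhood of $a$, and
\[
f^{-1}(Y)\cap\pi^{-1}(U)\subset\ov{A_n}.
\]
By Lemma~\ref{L:layers} and (P1)--(P3), $A_n$ is not $\alpha$-cone porous at $a$. This contradiction proves (ii).

\smallskip
\emph{The complement of $A$.} So far the numbers $y_\xi$ were arbitrary. Assume now that $\omega_1^L=\omega_1$. Let $\WO\subset2^{\omega\times\omega}$ be the coanalytic set of all well-orderings of $\omega$, and let $|w|$ be the order type of $w\in\WO$. We use two classical facts; see \cite[Chapter 25]{Jech}. First, the set of constructible reals is $\Sigma^1_2$, and its canonical well-ordering $<_L$ is $\Sigma^1_2$-good. Therefore the set
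\[
Z=\{w\in\WO\cap L\setsep\text{no }w'<_Lw\text{ is isomorphic to }w\}
\]
is $\Sigma^1_2$. By our assumption, it has exactly one element of each infinite countable order type. Second, by Kond\^o's uniformization theorem, $Z$ is the one-to-one projection of a coanalytic set $Z'\subset2^{\omega\times\omega}\times2^\omega$.

Identify $2^{\omega\times\omega}\times2^\omega$ with a compact subset of $[1,2]$. Let $y_\xi$ be the point of $Z'$ whose first coordinate has order type $\xi$. The set
\[
C=\{(y_\xi,w)\setsep\omega\le\xi<\omega_1,\ w\in\WO,\ |w|=\xi\}
\]
is coanalytic in $\er\times2^{\omega\times\omega}$. Indeed, two well-orderings have the same type exactly when neither is isomorphic to a proper initial segment of the other, and this is a coanalytic condition.

Each $\varphi_n$ is locally constant on an open set and constant on its complement. It follows that $\{h\in H\setsep m\prec_hn\}$ is Borel for all $m,n$. So the mapping $\Psi(x)=(f(x),\prec_{\pi(x)})$ is Borel. Since $A=\Psi^{-1}(C)$, the set $X\setminus A$ is the preimage of an analytic set under $\Psi$. It is thus obtained from Borel sets by the Suslin operation, and it is Suslin.
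\end{proof}

\begin{cor}
The last assertion of Corollary~\ref{C:rich} holds for all subsets $A$ of a Banach space $X$ if and only if $X$ is separable.
\end{cor}

By the last part of Theorem~\ref{T:non-Suslin}, ZFC (if consistent) does not prove Theorem~\ref{T:cone} for complements of Suslin sets. We do not know the answer to the following.

\begin{question}
Is it consistent, perhaps relative to large cardinals, that Theorem~\ref{T:cone} holds for complements of Suslin sets?
\end{question}

\section{Directional porosity}\label{S:directional}

\begin{definition}
Let $X$ be a Banach space and $v\in X$. A set $E\subset X$ is \emph{porous at $x$ in direction $v$}, written $\P_v(x,E)$, if
\[
\limsup_{t\to0+}\frac{\d(x+tv,E)}{t}>0.
\]
The set $E$ is \emph{directionally porous} if for each $x\in E$ there is $v$ with $\P_v(x,E)$. Countable unions of such sets are \emph{$\sigma$-directionally porous}.
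\end{definition}

The direction may depend on the point, and it is necessarily nonzero if $x\in E$. This is the notion from \cite{Zajicek-05} to which the question in \cite{CRZ} refers. Each $\P_v$ is porosity-like. The following facts are well known.

\begin{lemma}\label{L:directions}
Let $X$ be a Banach space.
\begin{itemize}
\item[(i)] For $E\subset X$ and $v\in X$, the set $\{x\in X\setsep\P_v(x,E)\}$ is Borel.
\item[(ii)] If $D$ is a countable dense subset of $X$ or of $S_X$, then a set is $\sigma$-directionally porous if and only if it is a countable union of sets each of which is $\P_v$-porous for some $v\in D$.
\item[(iii)] If $v\ne0$, then every $\P_v$-porous set lies in a Borel set which has Lebesgue measure zero on each line parallel to $v$.
\end{itemize}
\end{lemma}

\begin{proof}
The set in (i) equals $\bigcup_{p\in\qe_+}\bigcap_{k\in\en}\bigcup_{0<t<1/k}\{x\setsep\d(x+tv,E)>pt\}$.

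For fixed $x$ and $E$, the set $\{v\setsep\P_v(x,E)\}$ is open and invariant under positive multiples. Hence a directionally porous set $E$ is the union of the $\P_v$-porous sets $\{x\in E\setsep\P_v(x,E)\}$, $v\in D$. This gives (ii).

For (iii), a $\P_v$-porous set $E$ lies in the Borel set $\{x\in\ov E\setsep\P_v(x,\ov E)\}$. The trace of this set on a line parallel to $v$ contains none of its density points. So it is null by the Lebesgue density theorem.
\end{proof}

The question in \cite{CRZ} asks whether, for a Suslin set $A$, each separable subspace $V_0$ lies in a closed separable subspace $V$ such that $A$ is $\sigma$-directionally porous if and only if $A\cap V$ is so in $V$. The next theorem shows that this is false. We index the coordinates of a Hilbert space by the points of a separable factor, a device familiar from examples on G\^ateaux differentiability; compare \cite{HSZ}.

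\begin{theorem}\label{T:dir-example}
There are a Hilbert space $X$, a two-dimensional subspace $V_0$ and a closed directionally porous set $A\subset X$ such that $A\cap V$ is not $\sigma$-directionally porous in $V$ for any closed separable subspace $V\supset V_0$.
\end{theorem}

\begin{proof}
Let $\Gamma=\er^2$ with the Euclidean norm $|\cdot|$. Put $X=\er^2\oplus_2\ell_2(\Gamma)$, $V_0=\er^2\times\{0\}$, and
\[
A=\{(y,x)\in X\setsep|x(\gamma)|\le|y-\gamma|\text{ for all }\gamma\in\Gamma\}.
\]
This set is closed. Let $(y,x)\in A$. Taking $\gamma=y$, we get $x(y)=0$. Let $e_y\in\ell_2(\Gamma)$ be the unit vector with index $y$. For $(y',x')\in A$ and $t>0$, the number $s=x'(y)$ satisfies $|s|\le|y'-y|$. Hence
\[
\|(y',x')-(y,x+te_y)\|^2\ge s^2+(s-t)^2\ge t^2/2.
\]
Thus $A$ is porous at $(y,x)$ in direction $(0,e_y)$.

Let $V\supset V_0$ be a closed separable subspace, and let $(v_k)_{k\in\en}$ be dense in $S_V$. Let $\Delta\subset\er^2$ be a disc of radius $2$. Equip $\Delta\times[0,1]^\en$ with the product of normalized Lebesgue measures, and let $\mu$ be the image of this probability under the continuous mapping
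\[
(y,\xi)\mapsto(y,0)+\sum_{k\in\en}2^{-k}\xi_kv_k\in V.
\]
By Lemma~\ref{L:directions}(iii) and Fubini's theorem in the variable $\xi_k$, every $\P_{v_k}$-porous subset of $V$ is $\mu$-null. By Lemma~\ref{L:directions}(ii), so is every $\sigma$-directionally porous subset of $V$.

On the other hand, fix $\xi$ and write $\sum_k2^{-k}\xi_kv_k=(y_0,x)$. Then $\|x\|\le1$. The point $(y+y_0,x)$ is outside $A$ exactly when $y+y_0$ lies in one of the open discs with centre $\gamma$ and radius $|x(\gamma)|$. Only countably many of these discs are nonempty, and the sum of their areas is $\pi\|x\|^2\le\pi$. The area of $\Delta$ is $4\pi$. Fubini's theorem gives $\mu(A\cap V)\ge3/4$, so $A\cap V$ is not $\sigma$-directionally porous in $V$.
\end{proof}

The opposite implication does hold, and the traces detect a smaller $\sigma$-ideal. Let us call a set $E$ \emph{locally porous in one direction} if each of its points has an open neighbourhood $U$ such that $E\cap U$ is $\P_v$-porous for some $v$. Such a set is directionally porous.

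\begin{theorem}\label{T:dir-positive}
For any suitable elementary submodel $M$ the following holds. Let $M$ contain a Banach space $X$ and a Suslin set $A\subset X$. Then $A\cap X_M$ is $\sigma$-directionally porous in $X_M$ if and only if $A$ is a countable union of sets which are locally porous in one direction. In that case $A$ is $\sigma$-directionally porous in $X$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{P:reduction} to the family $(\P_v)_{v\in X}\in M$. For $v\in X\cap M$ let $\P_v'$ be porosity in direction $v$ in the space $X_M$. The assumption on $N_{\P_v}$ holds by Lemma~\ref{L:directions}(i). Condition \eqref{E:pointwise} holds by Lemma~\ref{L:distance}, because $x+tv\in X_M$ for $x\in X_M$. It remains to use Lemma~\ref{L:directions}(ii) in the space $X_M$ with $D=X\cap M$.
\end{proof}

\section{Applications}\label{S:applications}

Let $G$ be an open subset of a Banach space $X$. A mapping $g\colon G\to X^*$ is \emph{submonotone} if, for each $\varepsilon>0$, every point of $G$ has a neighbourhood $U\subset G$ such that
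\[
\langle g(a)-g(z),a-z\rangle\ge-\varepsilon\|a-z\|\qquad\text{for all }a,z\in U.
\]
The separability assumption below is automatic in Asplund spaces. Hence the next theorem extends \cite[Lemma 6.6]{CRZ}, on which the result of that paper on approximately convex functions rests. The separable case is the argument of Preiss and Zaj\'{\i}\v{c}ek \cite{PZ}.

\begin{theorem}\label{T:submonotone}
Let $X$ be a Banach space, $G\subset X$ be open and $g\colon G\to X^*$ be submonotone. Assume that $\{g(x)\rest V\setsep x\in G\cap V\}$ is norm separable in $V^*$ for every closed separable subspace $V\subset X$. Then the set $D$ of discontinuity points of $g$ is cone small.
\end{theorem}

\begin{proof}
Suppose first that $X$ is separable, and fix $\alpha\in(0,1)$. We have $D=\bigcup_{\varepsilon\in\qe_+}D_\varepsilon$, where
\[
D_\varepsilon=\{x\in G\setsep\limsup_{z\to x}\|g(z)-g(x)\|>\varepsilon\}.
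\]
Since $G$ and $g(G)$ are separable, $D_\varepsilon$ is a countable union of sets $E$ with two properties: $\diam g(E)\le\alpha\varepsilon/2$, and $E$ lies in an open set $U\subset G$ on which the submonotonicity inequality holds with the constant $\alpha\varepsilon/2$. Let $x\in E$. There are points $z\in U$ arbitrarily close to $x$ such that $x^*=g(z)-g(x)$ has norm greater than $\varepsilon$. For such $z$ and all $a\in E$,
\[
x^*(a-z)=\langle g(z)-g(a),a-z\rangle+\langle g(a)-g(x),a-z\rangle\le\alpha\varepsilon\|a-z\|\le\alpha\|x^*\|\,\|a-z\|.
\]
Thus $z\in\Ver^\alpha_X(E)$, and $E$ is $\alpha$-cone porous.

In the general case, take a suitable elementary submodel $M$ containing $X$, $g$ and the Borel set $D$. Put $V=X_M$ and $g_V(x)=g(x)\rest V$ for $x\in G\cap V$. The mapping $g_V$ is submonotone and has separable range. Let $x\in D\cap V$. There is $\varepsilon\in\qe_+$ such that every $M$-ball containing $x$ contains points $a,b\in G$ with $\|g(a)-g(b)\|>\varepsilon$. By (M1) we can take $a,b\in M$. Then $\|g_V(a)-g_V(b)\|>\varepsilon$ by Lemma~\ref{L:distance}. So $g_V$ is discontinuous at $x$. By the separable case, $D\cap V$ is cone small in $V$. By Theorem~\ref{T:cone}, $D$ is cone small in $X$.
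\end{proof}

\begin{cor}
Let $X$ and $Y$ be arbitrary Banach spaces, $T\colon X\to Y$ be a weakly compact operator and $h\colon Y\to\er$ be continuous and convex. Then $h\circ T$ is Fr\'echet differentiable outside a cone small subset of $X$.
\end{cor}

\begin{proof}
For $x\in X$ choose $y^*_x\in\partial h(Tx)$ and put $g(x)=T^*y^*_x$. This is a selection of the subdifferential of $F=h\circ T$, so it is monotone. If $V\subset X$ is a closed separable subspace, then $(T\rest V)^*$ is weakly compact. Its range is separable, because weakly compact subsets of the dual of a separable space are separable. By Theorem~\ref{T:submonotone}, $g$ is continuous outside a cone small set. Finally,
\[
0\le F(z)-F(x)-\langle g(x),z-x\rangle\le\|g(z)-g(x)\|\,\|z-x\|,
\]
so $F$ is Fr\'echet differentiable at each point of continuity of $g$.
\end{proof}

\end{document}
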